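\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RHOM}{\mathrm{R}\mathcal{H}om}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\fff}{\mathcal{F}}
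\newcommand{\sss}{\mathcal{S}}
\newcommand{\xxx}{\mathcal{X}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\lra}{\longrightarrow}

\title{Fano threefolds of genus four without exceptional pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth cyclic triple cover $X$ of the three-dimensional quadric, branched along a cubic section, we prove that every exceptional object in the bounded derived category of $X$ is a shifted line bundle. These prime Fano threefolds of genus four therefore carry no exceptional pair, although the general member of their deformation family does. In particular, the maximal length of an exceptional collection is not constant in smooth families of Fano threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Exceptional collections persist under deformation. An exceptional object has neither obstructions nor moduli, so exceptional collections, and even whole helices, lift uniquely along infinitesimal deformations \cite{lowen, dedekenlowen}. In a smooth projective family they spread to an \'etale neighbourhood of a given fibre \cite{BOR}. Specialization is much less well understood. An exceptional bundle on the general fibre has infinitely many limits in the derived category of the special fibre, most of which are not sheaves. When the obvious limit is not exceptional, another one might still be.

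Prime Fano threefolds provide a natural test case. In even genus at least six, the Mukai bundle and the structure sheaf form an exceptional pair on \emph{every} smooth member of the family \cite{kuznetsov, BKM}. A prime Fano threefold $X$ of genus four is a smooth intersection of a quadric and a cubic in $\PP^5$. If the quadric is smooth, either of its spinor bundles gives an exceptional pair in the same way. Otherwise the quadric is the cone over a smooth quadric threefold $Q$, and $X$ is a triple cover of $Q$. The two spinor bundles then come together in a bundle which is not exceptional. The existence of exceptional pairs in genus four is the subject of Problem 23 in the recent list \cite{problems}. To our knowledge, no threefold of genus four was known to lack such a pair.

In this paper we show that exceptional pairs need not exist. We consider the nineteen-dimensional family of threefolds for which the triple cover is cyclic,
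$$X = \{\, q(x_0, \dots, x_4) = 0, \ \ x_5^3 = c(x_0, \dots, x_4) \,\} \subseteq \PP^5_{\C}.$$
For every smooth $X$ of this form, we prove that the only exceptional objects of $D^b(X)$ are
$$\ooo_X(m)[i], \qquad m, i \in \Z$$
(Theorem \ref{main}). No assumption is made on the rank or on the cohomology sheaves of the object. It follows that $X$ has no exceptional pair (Corollary \ref{nopair}), and that the maximal length of an exceptional collection can drop in a smooth family of Fano threefolds (Corollary \ref{jump}).

The idea is to lift an exceptional object to the generic cyclic cover, and to show that it is invariant under the covering group there. The known relations between the derived categories of a cyclic cover and of its base \cite{kuznetsovperry} concern equivariant objects. For a finite group, invariance is not a formal consequence of rigidity (see Remark \ref{notformal}). We obtain it by restricting to anticanonical K3 surfaces, a technique used for helices by Nogin \cite{nogin} and Polishchuk \cite{polishchuk}. A very general surface does not suffice for our purpose: we have to control all members of a pencil, including those which are singular or have larger Picard number.

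In \S \ref{parK3} we study rigid objects on K3 surfaces. Combining Mukai's lemma with the classical open orbit argument, we show that a rigid object is fixed by every automorphism, possibly semilinear, which acts trivially on the Picard group (Proposition \ref{invK3}). We also show that rigid limits are unique in families of Picard number one (Proposition \ref{separated}).

In \S \ref{parsections} we compare an exceptional object $E$ on the generic cover with its translate $g^*E$ by a covering transformation. Their restrictions to hyperplane sections agree away from codimension two in the linear system (Proposition \ref{codimone}). The main point is a Galois-theoretic lemma which handles all Noether--Lefschetz divisors at once (Lemma \ref{galois}).

In \S \ref{pardescent} we deduce that $g^*E \cong E$, and that $E$ is pulled back from $Q$. Restriction to conics then shows that $E$ is a shifted line bundle. In \S \ref{pardef} we pass from the generic cover to an arbitrary smooth one.

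The covering group is essential to the argument. We do not decide whether a non-cyclic threefold on a singular quadric can carry an exceptional pair.

\section{Rigid objects on K3 surfaces}\label{parK3}

This section reduces rigid complexes on a K3 surface to stable sheaves. The reduction goes back to Mukai \cite{mukai} and, for complexes, to \cite{HMS}. What we need in addition is that each of its steps can be reversed in only one way. The two consequences used later are Propositions \ref{invK3} and \ref{separated}.

\subsection{Rigid objects in families}

All fields contain $\C$, and all schemes are noetherian. We write $D(Y)$ for the category of perfect complexes on $Y$, which is $D^b(Y)$ if $Y$ is a smooth variety. Pullbacks, pushforwards, restrictions and fibres are derived. An object $F$ on a projective scheme over a field $k$ is \emph{rigid} if $\Ext^1(F,F) = 0$, and \emph{exceptional} if $\RHom(F,F) = k$. An \emph{exceptional pair} $(E,F)$ consists of two exceptional objects with $\RHom(F,E) = 0$.

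The following lemma is standard. We denote by $\bar z$ a geometric point over $z$.

\begin{lemma}\label{open}
Let $p: Y \lra Z$ be flat and projective, let $F, F' \in D(Y)$, and let $z \in Z$.
\begin{enumerate}
\item If $\Ext^{i+1}(F_z, F'_z) = 0$, then every class in $\Ext^i(F_z, F'_z)$ extends over a neighbourhood of $z$.
\item If $F_{\bar z}$ is rigid and isomorphic to $F'_{\bar z}$, then $F \cong F'$ over a neighbourhood of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $p_*\RHOM(F,F')$ is perfect and commutes with base change. Near $z$ it is represented by a complex $M$ of finite free modules whose differentials vanish at $z$. In (1) we have $M^{i+1} = 0$, so every section of $M^i$ is a cocycle.

In (2), the isomorphisms form a non-empty open subscheme of the affine space $\Hom(F_z, F'_z)$. Since $k(z)$ is infinite, one of them is defined over $k(z)$. It extends by (1). The support of the cone of the extension has closed image in the base, and this image does not contain $z$.
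\end{proof}

\subsection{Rigid extensions}

Let $S$ be a projective K3 surface over an algebraically closed field. Stability of sheaves means Gieseker stability for a fixed polarization. Recall that $\chi(F,F')$ depends only on the Mukai vectors $v(F)$ and $v(F')$, and that $\chi(F,F)$ is even. By Serre duality, a non-zero rigid sheaf has
$$\chi(F,F) = 2 \dim \Hom(F,F) > 0.$$

\begin{lemma}[\cite{mukai}]\label{stable}
Let $P$ be a stable sheaf with $\chi(P,P) > 0$. Then $P$ is rigid, $\chi(P,P) = 2$, and every stable sheaf $P'$ with $v(P') = v(P)$ is isomorphic to $P$.
\end{lemma}

\begin{proof}
The number $\chi(P,P) = 2 - \dim \Ext^1(P,P)$ is positive and even, which gives the first two claims. As $\chi(P,P') = 2$, there is a non-zero morphism $P \lra P'$ or $P' \lra P$. It is an isomorphism by stability.
\end{proof}

Part (1) of the next statement is Mukai's lemma \cite{mukai, HMS}.

\begin{lemma}\label{extension}
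Let $A, B \in D(S)$ satisfy $\Hom(A,B) = 0$, and let
$$A \lra F \lra B \overset{e}{\lra} A[1]$$
be a distinguished triangle with $F$ rigid.
\begin{enumerate}
\item The objects $A$ and $B$ are rigid.
\item Every rigid object which is an extension of $B$ by $A$ is isomorphic to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a spectral sequence converging to $\Ext^{p+q}(F,F)$ with three columns
\begin{gather*}
E_1^{-1,q} = \Ext^{q-1}(A,B), \qquad E_1^{1,q} = \Ext^{q+1}(B,A),\\
E_1^{0,q} = \Ext^q(A,A) \oplus \Ext^q(B,B).
\end{gather*}
We have $E_1^{-1,1} = 0$ by assumption and $E_1^{1,1} = 0$ by Serre duality. Hence $E_1^{0,1} = E_{\infty}^{0,1} = 0$, which is (1).

Since $E_1^{-1,1} = 0$, the term $E_{\infty}^{1,0} = 0$ is the cokernel of
$$d_1: \End(A) \oplus \End(B) \lra \Ext^1(B,A): (a,b) \longmapsto a[1]e - eb.$$
This map is the differential of the orbit map of $e$ under $\Aut(A) \times \Aut(B)$. The orbit of $e$ is therefore open in the vector space $\Ext^1(B,A)$. There is at most one open orbit, and classes in the same orbit have isomorphic cones. This proves (2).
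\end{proof}

\subsection{Invariance}

An automorphism of the scheme $S$ induces an automorphism of the ground field $H^0(S, \ooo_S)$. In the following proposition, this automorphism need not be the identity.

\begin{proposition}\label{invK3}
Let $\theta$ be an automorphism of the scheme $S$ which acts trivially on $\Pic(S)$. Then $\theta^*F \cong F$ for every rigid $F \in D(S)$.
\end{proposition}

\begin{proof}
The functor $\theta^*$ preserves ranks, determinants and dimensions of $\Ext$ groups. It therefore preserves rigidity, Mukai vectors and stability. If $F$ lies in a triangle as in Lemma \ref{extension}, then $A$ and $B$ are rigid, and the assertion for $A$ and $B$ implies the assertion for $F$.

Applying this to truncation triangles, we may assume that $F$ is a sheaf. Applying it to the filtration by dimension of support, and then to the Harder--Narasimhan filtration, we may assume that $F$ is semistable.

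Consider the finite length abelian category of semistable sheaves with the same reduced Hilbert polynomial as $F$. Let $P$ be a simple subobject of $F$, and let $A \subseteq F$ be the largest subobject whose composition factors are all isomorphic to $P$. Then $\Hom(P, F/A) = 0$, so $\Hom(A, F/A) = 0$. By induction on the length we may assume that $F = A$. Now $\chi(F,F) > 0$ gives $\chi(P,P) > 0$. By Lemma \ref{stable}, $F$ is a direct sum of copies of $P$, and $\theta^*P \cong P$.
\end{proof}

\subsection{Picard number one}

Suppose now that $\Pic(S) = \Z H$ with $H$ ample. The Mukai vector of a sheaf is then determined by its Hilbert polynomial.

\begin{definition}
A \emph{standard filtration} of $F \in D(S)$ is a sequence
$$0 = F_0 \lra F_1 \lra \dots \lra F_r = F$$
with cones $P_j^{\oplus n_j}[-i_j]$, $n_j \geq 1$, such that:
\begin{enumerate}
\item each $P_j$ is a stable rigid vector bundle;
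\item $i_1 \leq \dots \leq i_r$;
\item if $i_j = i_{j+1}$, the reduced Hilbert polynomial of $P_j$ is larger than that of $P_{j+1}$.
\end{enumerate}
The list of triples $(i_j, n_j, v(P_j))$ is called the \emph{type} of $F$.
\end{definition}

The sheaves $P_j^{\oplus n_j}$ with $i_j = i$ are the Harder--Narasimhan factors of the $i$-th cohomology sheaf of $F$. So the type depends only on $F$.

\begin{lemma}\label{type}
Every rigid object has a standard filtration, and rigid objects of the same type are isomorphic.
\end{lemma}

\begin{proof}
By Lemma \ref{extension} (1), the cohomology sheaves of a rigid object are rigid, and so are their torsion subsheaves. A torsion sheaf $A$ has $\chi(A,A) = -c_1(A)^2 \leq 0$, so these subsheaves vanish.

Let $A$ be a Harder--Narasimhan factor of a cohomology sheaf. It is again rigid. The Mukai vectors of its stable factors are positive multiples of $v(A)$. By Lemma \ref{stable}, each such factor $P$ is rigid with $\chi(P,P) = 2$. The factors thus have the same Mukai vector, so they are isomorphic and $A \cong P^{\oplus n}$. Rigid torsion free sheaves are locally free \cite[\S 3]{mukai}. This proves existence.

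In a standard filtration we have $\Hom(F_{j-1}, P_j[-i_j]) = 0$. If $F$ is rigid, all the $F_j$ are therefore rigid, by descending induction. The type determines each $P_j$ by Lemma \ref{stable}, and then each $F_j$ by Lemma \ref{extension} (2).
\end{proof}

\begin{proposition}\label{separated}
Let $k$ be algebraically closed, and let $\sss \lra \Spec\, k[[t]]$ be a smooth projective family of K3 surfaces. Suppose the Picard group of the special fibre $S$ is generated by the restriction of a relatively ample line bundle $H$. Let $\fff, \fff' \in D(\sss)$ have rigid restrictions $F, F'$ to $S$. If $\fff$ and $\fff'$ are isomorphic on the geometric generic fibre, then $F \cong F'$.
\end{proposition}

\begin{proof}
Specialization of Picard groups is injective, so $H$ also generates the Picard group of the geometric generic fibre. By Lemma \ref{type}, it is enough to show that $\fff$ has a standard filtration on that fibre, with the same type as $F$.

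Take a standard filtration of $F$. The trace $\Ext^2(P_j,P_j) \lra H^2(\ooo_S)$ is an isomorphism. At each order, it sends the obstruction to lifting $P_j$ to the obstruction to lifting its determinant. The latter vanishes, as the determinant is a power of $H$. By Grothendieck's existence theorem, $P_j$ lifts to a vector bundle on $\sss$.

Put $B_j = P_j^{\oplus n_j}[-i_j]$ and suppose that $F_{j-1}$ has been lifted. We have
$$\Ext^2(B_j, F_{j-1}) = \Hom(F_{j-1}, B_j)^* = 0.$$
So the extension class defining $F_j$ lifts, by Lemma \ref{open} (1). In this way the whole filtration lifts to $\sss$. Its last term is isomorphic to $\fff$ by Lemma \ref{open} (2). Stability and rigidity are open conditions and Hilbert polynomials are constant, so on the geometric generic fibre we obtain a standard filtration of the same type.
\end{proof}

\section{Hyperplane sections of the generic cover}\label{parsections}

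A general hyperplane section of a cyclic cover and its translates project isomorphically onto one and the same surface in the quadric. An exceptional object thus gives three rigid objects on this surface. We will show that they are isomorphic. When the Picard number jumps, we do so by realizing the covering transformation as a field automorphism which acts trivially on the Picard group.

\subsection{The covers}\label{parcovers}

Fix a smooth quadric $Q = \{q = 0\} \subseteq \PP^4_{\C}$ and a primitive cube root of unity $\zeta$. Put
$$V = H^0(Q, \ooo(1)), \qquad W = H^0(Q, \ooo(3)) = \mathrm{Sym}^3 V / qV.$$
These spaces have dimensions $5$ and $30$, and we also regard them as affine varieties. For a field $k$ and a non-zero $c \in W(k)$, let $T_c \subseteq Q_k$ be the zero scheme of $c$, and put
$$X_c = \{ q = 0, \ x_5^3 = c \} \subseteq \PP^5_k.$$
Let $\pi: X_c \lra Q_k$ be the projection, and let $g$ be the automorphism which multiplies $x_5$ by $\zeta$. The threefold $X_c$ is smooth if and only if $T_c$ is. In that case $\omega_{X_c} = \ooo(-1)$ and $\Pic(X_c) = \Z \cdot \ooo(1)$.

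\begin{lemma}\label{spherical}
Let $E$ be an exceptional object on a smooth $X_c$, and let $S$ be any hyperplane section. Then $\RHom_S(E|_S, E|_S) \cong k \oplus k[-2]$. In particular $E|_S$ is rigid.
\end{lemma}

\begin{proof}
This complex is the cone of $\RHom(E,E(-1)) \lra \RHom(E,E) = k$. The first term is $k[-3]$ by Serre duality.
\end{proof}

\subsection{Picard numbers}

The forms $d$ for which $T_d$ is singular make up an irreducible hypersurface in $W$, the \emph{discriminant}. For a general point $d$ of it, $T_d$ has a single node. We need the following known facts, in which all surfaces are taken over algebraically closed fields.

\begin{lemma}\label{picard}
\begin{enumerate}
\item If $d$ is a generic point of $W$, then $T_d$ is a K3 surface with $\Pic(T_d) = \Z \cdot \ooo(1)$.
\item If $d$ is a generic point of the discriminant, then the minimal resolution of $T_d$ is a K3 surface of Picard number two.
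\item The cyclic triple cover of $\PP^1 \times \PP^1$ branched along a generic curve of bidegree $(3,3)$ is a K3 surface of Picard number two.
\end{enumerate}
\end{lemma}

\begin{proof}
We may consider very general complex members instead of generic ones. By the local Torelli theorem, a family of K3 surfaces whose very general member has Picard number $\rho$ has at most $20 - \rho$ moduli \cite{huybrechts}. Since $T_d$ lies on a unique quadric, the polarized surface determines $d$ up to the eleven-dimensional group $\C^* \times \mathrm{O}(q)$. So the families in (1) and (2) have at least $19$ and $18$ moduli. The class $\ooo(1)$ is primitive because its square is $6$, and in (2) the exceptional curve gives a second class.

For (3), see \cite{kondo}. This family has $9$ moduli. Its periods lie in a non-real eigenspace of the covering transformation on the complexified transcendental lattice. Hence $9 \leq (22 - \rho)/2 - 1$, that is, $\rho \leq 2$. The two rulings give $\rho \geq 2$.
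\end{proof}

\begin{lemma}\label{notcube}
Let $\Delta = \{u = 0\} \subseteq W$ be a hypersurface, with $u$ an irreducible polynomial over $\C$. Let $d$ be a generic point of $\Delta$ with values in an algebraically closed field $\kappa$. Suppose $T_d$ is smooth of Picard number at least two. Let $\xi$ be the differential of $u$ at $d$. Then the cubic form $\ell \longmapsto \xi(\ell^3)$ on $V_{\kappa}$ is non-zero, and it is not the cube of a linear form.
\end{lemma}

\begin{proof}
We have $\xi \neq 0$, and the cubes span $W$. So the cubic form is non-zero.

The hypersurface $\Delta$ is invariant under the connected group $G = \C^* \times \mathrm{SO}(q)$. Otherwise $G \times \Delta \lra W$ would be dominant, so $T_d$ would become isomorphic to a generic surface over a larger field, contradicting Lemma \ref{picard} (1). It follows that $\xi$ vanishes on $d$ and on $\mathfrak{so}(q) \cdot d$.

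Suppose that $\xi(\ell^3) = \ell(a)^3$ for some non-zero $a \in V_{\kappa}^*$. Then the functional induced by $\xi$ on $\mathrm{Sym}^3 V_{\kappa}$ is evaluation at $a$. It kills $qV$ and $d$, so $a$ defines a point of $T_d$. It kills $\mathfrak{so}(q) \cdot d$, so the derivative of $d$ at $a$ vanishes on $\mathfrak{so}(q) \cdot a$. This is the whole tangent space of the affine cone over $Q$. Hence $T_d$ is singular at $a$, a contradiction.
\end{proof}

\subsection{A Galois lemma}

From now on, $K = \C(W)$ is the function field of $W$, $\bar K$ is an algebraic closure of $K$, and $c \in W(K)$ is the tautological point.

\begin{lemma}\label{galois}
Let $\ell \in V(\Omega)$, where $\Omega$ is an algebraic closure of $\bar K(\ell)$. Put $d = c - \ell^3$, and let $\kappa$ be the algebraic closure of $\C(d)$ in $\Omega$. Suppose that $d$ is as in Lemma \ref{notcube}, and that the coordinates of $\ell$ are algebraically independent over $\kappa$. Then there is an automorphism $\tau$ of $\Omega$ which is the identity on both $\bar K$ and $\kappa$, and satisfies $\tau(\ell) = \zeta \ell$.
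\end{lemma}

\begin{proof}
Put $L = \kappa(\ell)$, and let $\tau_0$ be the automorphism of $L$ over $\kappa$ with $\tau_0(\ell) = \zeta\ell$. Since $c = d + \ell^3$, the field $L$ contains $K$, and $\tau_0$ is the identity on $K$. Let $K_1 = L \cap \bar K$ be the algebraic closure of $K$ in $L$.

It suffices to show that $\tau_0$ is the identity on $K_1$. Indeed, in characteristic zero $L$ and $\bar K$ are linearly disjoint over $K_1$. So $\tau_0 \otimes 1$ is then an automorphism of the field $L \otimes_{K_1} \bar K \subseteq \Omega$, and any extension of it to $\Omega$ will do.

For $f \in L^*$, let $w(f)$ be the order of $f$ at $\ell = 0$. Let $\ini(f)$ be its initial form there, a homogeneous rational function of $\ell$ of degree $w(f)$. Write $\varphi(\ell) = \xi(\ell^3)$. If $h$ is a polynomial on $W$ which is not divisible by $u$, then $\ini(h(c)) = h(d) \in \kappa^*$. On the other hand
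$$\ini(u(c)) = \ini(u(d + \ell^3)) = \varphi.$$
Thus every element of $K^*$ has initial form $\lambda \varphi^m$, with $\lambda \in \kappa^*$ and $m \in \Z$.

Suppose $\tau_0$ acts non-trivially on $K_1$. Then there is an $f \in K_1^*$ with $\tau_0(f) = \zeta^{\pm 1} f$, and $n = w(f)$ is not divisible by $3$. Take a non-trivial relation $\sum_i a_i f^i = 0$ with $a_i \in K$. Its terms of lowest order give
$$\sum_{i \in I} \lambda_i \varphi^{m_i} \ini(f)^i = 0,$$
where $I$ is non-empty, $\lambda_i \in \kappa^*$, and $3m_i + ni$ is independent of $i \in I$. The elements of $I$ are therefore congruent modulo $3$. Dividing by the term with the smallest index, we find that $\ini(f)^3/\varphi^n$ is a root of a non-zero polynomial over $\kappa$. Hence it is constant. By unique factorization $\varphi$ is a cube, which contradicts Lemma \ref{notcube}.
\end{proof}

\subsection{Comparison in codimension one}

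Let $X = X_c$ over $\bar K$, and let $P = |\ooo_X(1)| \cong \PP^5_{\bar K}$. For a point $s$ of the scheme $P$ and an object $E \in D(X)$, we write $E_{\bar s}$ for the restriction of $E$ to the corresponding hyperplane section over an algebraic closure $\Omega$ of $k(s)$.

\begin{proposition}\label{codimone}
Let $E \in D(X)$ be exceptional. Then $E_{\bar s} \cong (g^*E)_{\bar s}$ for every point $s \in P$ of codimension at most one.
\end{proposition}

\begin{proof}
Both objects are rigid by Lemma \ref{spherical}. The hyperplanes $\{x_5 = \ell\}$ form an affine chart $V_{\bar K} \subseteq P$. Suppose first that $s$ lies in this chart, with corresponding form $\ell \in V(\Omega)$, and put $d = c - \ell^3$. The projection $\pi$ identifies the hyperplane section with $T_d$. Let $i_{\ell}: T_d \lra X$ be the morphism given by $x_5 = \ell$. Then
$$E_{\bar s} = i_{\ell}^*E, \qquad (g^*E)_{\bar s} = i_{\zeta\ell}^*E.$$
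An automorphism $\tau$ of $\Omega$ over $\bar K$ with $\tau(\ell) = \zeta \ell$ fixes $d$. It therefore induces an automorphism $\theta$ of the scheme $T_d$, and $i_{\ell}\theta = i_{\zeta\ell}$. For any such $\tau$ we get
\begin{equation}\label{eqtheta}
(g^*E)_{\bar s} \cong \theta^* E_{\bar s}.
\end{equation}

\emph{(a) The generic point.} Here the coordinates of $\ell$ are algebraically independent over $\bar K$, so $\tau$ exists. The point $d$ is generic in $W$, so $\theta$ acts trivially on $\Pic(T_d) = \Z \cdot \ooo(1)$. We conclude by \eqref{eqtheta} and Proposition \ref{invK3}.

Now let $s$ be a point of codimension one in the chart. The field $\C(c,\ell) = \C(d,\ell)$ has transcendence degree $30 + 4$ over $\C$. Hence either $d$ is generic in $W$, or $d$ is a generic point of a hypersurface in $W$ and the five coordinates of $\ell$ are algebraically independent over $\C(d)$. By Lemma \ref{picard} (1), the second alternative holds in cases (c) and (d) below.

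\emph{(b) $T_d$ is smooth of Picard number one.} Embed the discrete valuation ring $\ooo_{P,s}$ in $\Omega[[t]]$ through its completion, and pull back the universal hyperplane section. By (a), the pullbacks of $E$ and $g^*E$ are isomorphic on the geometric generic fibre. Proposition \ref{separated} applies.

\emph{(c) $T_d$ is smooth of Picard number at least two.} Take $\tau$ as in Lemma \ref{galois}. The K3 surface $T_d$ is defined over the algebraically closed field $\kappa$, and hence so is every line bundle on it. Since $\tau$ is the identity on $\kappa$, $\theta$ acts trivially on $\Pic(T_d)$. We conclude as in (a).

\emph{(d) $T_d$ is singular.} Then $s$ lies on the dual variety of $X$. This is an irreducible proper subvariety of $P$ over $\bar K$, so $s$ is its generic point. The dual variety is preserved by $g$. Hence $\ell \longmapsto \zeta\ell$ defines an automorphism of $k(s)$ over $\bar K$, which we extend to an automorphism $\tau$ of $\Omega$.

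The point $d$ is generic in the discriminant. Let $\nu: \tilde T \lra T_d$ be the minimal resolution. The automorphism $\theta$ lifts to $\tilde T$, where it fixes $\nu^*\ooo(1)$ and the class of the exceptional curve. By Lemma \ref{picard} (2) it acts trivially on $\Pic(\tilde T)$. As $\nu_*\ooo_{\tilde T} = \ooo_{T_d}$, the functor $\nu^*$ is fully faithful on perfect complexes. So $\nu^*E_{\bar s}$ is rigid, and Proposition \ref{invK3} gives $\nu^*\theta^*E_{\bar s} \cong \nu^*E_{\bar s}$. Therefore $\theta^*E_{\bar s} \cong E_{\bar s}$.

\emph{(e) The divisor at infinity.} The remaining point of codimension one is the generic point of $P \setminus V_{\bar K}$. Its hyperplane section is $S = \pi^{-1}(Q')$, where $Q' \cong \PP^1 \times \PP^1$ is a hyperplane section of $Q$ which is generic over $K$. Cubic forms on $Q$ restrict surjectively to $Q'$, so $S$ is as in Lemma \ref{picard} (3). The automorphism $g$ preserves $S$. It fixes the pullbacks of the two rulings, which span $\Pic(S) \otimes \Q$. Proposition \ref{invK3} gives $(g^*E)_{\bar s} = g^*(E_{\bar s}) \cong E_{\bar s}$.
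\end{proof}

\section{Invariance and descent}\label{pardescent}

We keep the generic cover $X$ over $\bar K$. The isomorphisms of Proposition \ref{codimone} are unique up to scalars, which allows us to glue them along a pencil. Once an exceptional object is known to be invariant, it is forced to come from the quadric, where it is easily identified (Theorem \ref{generic}).

\subsection{Gluing along a pencil}

\begin{proposition}\label{invariant}
Every exceptional object $E \in D(X)$ satisfies $g^*E \cong E$.
\end{proposition}

\begin{proof}
By Lemma \ref{open} (2), the set of $s \in P$ with $E_{\bar s} \cong (g^*E)_{\bar s}$ is open. Its complement has codimension at least two by Proposition \ref{codimone}, so the set contains a line $\Lambda$. Let $Y \subseteq X \times \Lambda$ be the total space of this pencil, with projections $b: Y \lra X$ and $p: Y \lra \Lambda$. Put
$$M = p_*\RHOM(b^*E, b^*g^*E).$$
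By Lemma \ref{spherical}, each fibre of $M$ has one-dimensional cohomology in degrees $0$ and $2$, and no other cohomology. So $M$ is locally isomorphic to $\ooo \oplus \ooo[-2]$, and its zeroth cohomology sheaf $\LLL$ is a line bundle. The morphism $\LLL \lra M$ corresponds to a morphism
$$\psi: b^*E \otimes p^*\LLL \lra b^*g^*E.$$
On each fibre of $p$, this is a non-zero element of a one-dimensional space containing an isomorphism. Hence $\psi$ is an isomorphism.

The rank of $E$ is non-zero. Indeed, on the generic hyperplane section an object $F$ of rank zero has $\chi(F,F) = -c_1(F)^2 \leq 0$, whereas $\chi(E_{\bar s}, E_{\bar s}) = 2$. So the fibre $E_x$ at a closed point $x$ of the base locus of $\Lambda$ is non-zero. Restricting $\psi$ to $\{x\} \times \Lambda \subseteq Y$ gives
$$E_x \otimes \LLL \cong (g^*E)_x \otimes \ooo_{\Lambda},$$
whence $\LLL \cong \ooo_{\Lambda}$. Finally, $Y$ is a divisor of bidegree $(1,1)$, so $b_*\ooo_Y = \ooo_X$. Applying $b_*$ to $\psi$ yields $E \cong g^*E$.
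\end{proof}

\subsection{Descent to the quadric}

The criterion used in the next proof is the version for complexes of Kempf's descent lemma; compare \cite{nevins}.

\begin{lemma}\label{descent}
Every exceptional object $E \in D(X)$ is isomorphic to $\pi^*F$ for some $F \in D(Q_{\bar K})$.
\end{lemma}

\begin{proof}
Since $\End(E) = \bar K$, the isomorphism of Proposition \ref{invariant} can be rescaled to a linearization for the group $\mu_3 = \langle g \rangle$. In characteristic zero, linearized objects of $D^b(X)$ are the same as objects of the bounded derived category of equivariant coherent sheaves \cite{elagin}. So we may regard $E$ as an equivariant complex.

The ramification divisor $R = \{x_5 = 0\}$ is a hyperplane section which is fixed pointwise. By Lemma \ref{spherical}, $\mu_3$ acts on $E|_R$ by scalars. After twisting the linearization by a character, it acts trivially. In particular it acts trivially on the cohomology of the fibre $E_x$ at every closed point $x \in R$.

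Put $F = (\pi_*E)^{\mu_3}$. The natural morphism $\pi^*F \lra E$ is an isomorphism away from $R$, by \'etale descent. For a closed point $x \in R$, let $A = \ooo_{X,x}$, so that $A^{\mu_3}$ is the local ring of the quadric at $\pi(x)$. An equivariant minimal free resolution of $E$ over $A$ has terms $A \otimes H^i(E_x)$. These are sums of copies of $A$ with its standard action. The resolution is therefore the base change to $A$ of its invariant part, and $\pi^*F \lra E$ is an isomorphism at $x$ as well.
\end{proof}

\begin{theorem}\label{generic}
Let $k$ be an algebraically closed field containing $\bar K$. Every exceptional object of $D(X_k)$ is of the form $\ooo(m)[i]$.
\end{theorem}

\begin{proof}
Suppose first that $k = \bar K$, and write the object as $E = \pi^*F$. Since $\pi_*\ooo_X = \ooo \oplus \ooo(-1) \oplus \ooo(-2)$, we have
$$k = \RHom(E,E) = \RHom(F,F) \oplus \RHom(F,F(-1)) \oplus \RHom(F,F(-2)).$$
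The first summand is non-zero, so the other two vanish. Let $\Gamma \subseteq Q_k$ be a smooth plane section. The Koszul resolution
$$0 \lra \ooo(-2) \lra \ooo(-1)^{\oplus 2} \lra \ooo \lra \ooo_{\Gamma} \lra 0$$
shows that $F|_{\Gamma}$ is exceptional. As $\Gamma \cong \PP^1$, it is a shifted line bundle.

Every closed point of $Q_k$ lies on such a conic. So the cohomology of every closed fibre of $F$ has total dimension one. By minimal resolutions, $F$ is locally a shifted line bundle. Since $Q_k$ is connected, $F \cong \ooo(m)[i]$.

For general $k$, spread the object out to a perfect complex on $X \times Z$, where $Z$ is an integral affine $\bar K$-variety. After shrinking $Z$, all its fibres are exceptional. The fibre at a closed point is some $\ooo(m)[i]$, and by Lemma \ref{open} (2) so is the generic fibre.
\end{proof}

\section{Deformation and specialization}\label{pardef}

We return to the complex numbers. An exceptional object on a given smooth cover lifts to the generic cover, where Theorem \ref{generic} identifies it. It remains to exclude exotic exceptional limits of a line bundle. We then compare the result with the situation on a smooth quadric in $\PP^5$.

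\subsection{The classification}

The last step of the following proof adapts an argument of Positselski \cite{positselski}.

\begin{theorem}\label{main}
Let $X_0$ be a smooth complex cyclic triple cover of a smooth quadric threefold, branched along a cubic section. Then every exceptional object of $D^b(X_0)$ is isomorphic to $\ooo_{X_0}(m)[i]$ for some $m, i \in \Z$.
\end{theorem}

\begin{proof}
Write $X_0 = X_{c_0}$ and let $E_0$ be exceptional. Choose $c' \in W(\C[[t]])$ with coordinates algebraically independent over $\C(t)$. Let $\xxx \lra \Spec\, \C[[t]]$ be the cover defined by $c_0 + tc'$. This is a smooth projective family with special fibre $X_0$, and its geometric generic fibre is as in Theorem \ref{generic}.

As $\Ext^2(E_0,E_0) = 0$, the object $E_0$ lifts order by order \cite{lowen, lieblich}. The formal lift comes from an object $\eee \in D(\xxx)$ by the existence theorem for perfect complexes \cite[Proposition 3.6.1]{lieblich}. By Nakayama's lemma, $\RHom(\eee,\eee) \cong \C[[t]]$. So $\eee$ is exceptional on the geometric generic fibre. By Theorem \ref{generic}, after a twist and a shift we may assume that it is isomorphic to $\ooo$ there.

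The smooth hyperplane sections of $X_0$ are K3 surfaces, while $h^{2,0}(X_0) = 0$. By the Noether--Lefschetz theorem \cite[\S 3.3]{voisin}, a very general one $S$ has $\Pic(S) = \Z \cdot \ooo(1)$. The same hyperplane cuts out a smooth family $\sss \subseteq \xxx$. Applying Proposition \ref{separated} to $\eee|_{\sss}$ and $\ooo_{\sss}$, we obtain
$$E_0|_S \cong \ooo_S.$$

It follows that $E_0$ is a line bundle on a neighbourhood of the ample divisor $S$, and thus outside a finite set. So the cone $N$ of
$$\ooo_{X_0} \lra \RHOM(E_0,E_0)$$
has finite support. Both $\ooo_{X_0}$ and $E_0$ are exceptional, so $\mathrm{R}\Gamma(N) = 0$. Therefore $N = 0$. The cohomology of every closed fibre of $E_0$ then has total dimension one, and $E_0$ is a line bundle.
\end{proof}

\begin{corollary}\label{nopair}
The category $D^b(X_0)$ contains no exceptional pair.
\end{corollary}

\begin{proof}
We have $\Hom(\ooo(a), \ooo(b)) \neq 0$ if $a \leq b$. If $a > b$, Serre duality gives $\Ext^3(\ooo(a), \ooo(b)) \neq 0$.
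\end{proof}

\subsection{Smooth versus singular quadrics}

Let $U$ and $U'$ be the two spinor bundles, of rank two and determinant $\ooo(-1)$, on a smooth quadric fourfold $Q^4 \cong \mathrm{Gr}(2,4)$. By Bott's theorem, $U$ is exceptional, and the bundles $U$, $U(-3)$ and $U^* \otimes U(-3)$ are acyclic. Let $X' \subseteq Q^4$ be a smooth cubic section. The sequence
$$0 \lra \ooo(-3) \lra \ooo \lra \ooo_{X'} \lra 0$$
gives the well known fact that $(U|_{X'}, \ooo_{X'})$ is an exceptional pair.

\begin{corollary}\label{jump}
There is a smooth projective family of prime Fano threefolds of genus four over a smooth connected curve in which exactly one fibre has no exceptional pair. In particular, the maximal length of an exceptional collection is not a deformation invariant of smooth Fano threefolds.
\end{corollary}

\begin{proof}
Choose a cubic form $c_0$ for which $X_{c_0}$ is smooth. Consider the threefolds
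$$\{ q + tx_5^2 = 0, \ x_5^3 = c_0 \} \subseteq \PP^5$$
over the neighbourhood of $0 \in \mathbb{A}^1$ where they are smooth. For $t \neq 0$ the quadric is smooth, so there is an exceptional pair. For $t = 0$ there is none, by Corollary \ref{nopair}.
\end{proof}

\begin{remark}\label{notformal}
Proposition \ref{invariant} does not hold for all cyclic covers branched along an anticanonical K3 surface. The double cover of a cubic threefold branched along a general quadric section is a cubic section $X'$ of $Q^4$. Its covering involution is induced by a reflection of $Q^4$, so it exchanges the non-isomorphic exceptional bundles $U|_{X'}$ and $U'|_{X'}$. What fails is the analogue of Lemma \ref{notcube}. The singular quadrics in $\PP^4$ form a Noether--Lefschetz divisor whose conormal direction is evaluation at the vertex, and the resulting quadratic form in $\ell$ is a square.
\end{remark}

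\end{document}
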